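\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\bq}{{\bar q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title[Generalized Artin-Mumford curves]{A short proof of the characterization of generalized Artin-Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q>3$ be a power of an odd prime $p$. By a theorem of Montanucci and Zini, a curve of genus $(q-1)^2$ in characteristic $p$ with an elementary abelian automorphism group of order $q^2$ has a plane model $L_1(X)L_2(Y)=1$, where $L_1,L_2$ are separable linearized polynomials of degree $q$. Moreover, its automorphism group detects the largest field over which both polynomials are linear. We give a short proof which needs only the basic theory of the different. The equation is derived from the Hurwitz genus formula, and the full automorphism group from the vanishing of the trace of a holomorphic differential. No $p$-ranks, Weierstrass points, or classification theorems for groups or auxiliary curves are involved. The proof also shows exactly when the statement holds for $q=3$.
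\end{abstract}

\maketitle

\section{Introduction}

In odd characteristic $p$, the equation
\[
(X^p-X)(Y^p-Y)=c,\qquad c\neq0,
\]
defines a curve of genus $(p-1)^2$ known as the Artin-Mumford curve. Valentini and Madan \cite{VM} showed that its automorphism group is an extension of a dihedral group of order $2(p-1)$ by an elementary abelian normal subgroup of order $p^2$. Arakelian and Korchm\'aros \cite{AK} proved that this genus and this group determine the curve over $\mathbb F_p$. Montanucci and Zini \cite{MZ} extended both results to a larger family of curves. The purpose of this paper is to simplify the proof of their characterization.

We fix an algebraically closed field $\K$ of odd characteristic $p$ and a power $q\geq p$ of $p$. For a power $\bq$ of $p$, a polynomial is \emph{$\bq$-linearized} if it is a $\K$-linear combination of $T,T^{\bq},T^{\bq^2},\ldots$ Given separable $p$-linearized polynomials $L_1,L_2$ of degree $q$, we write $\cX_{(L_1,L_2)}$ for the \emph{generalized Artin-Mumford curve}, that is, the nonsingular projective model of
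\begin{equation}\label{curve}
L_1(X)\cdot L_2(Y)=1.
\end{equation}
As in \cite{MZ}, this curve belongs to the family $\cS_{q|\bq}$ if $L_1,L_2$ are both $\bq$-linearized, and for no $k\geq2$ are they both $\bq^k$-linearized. Equivalently, $\bq=p^n$, where $n$ is the greatest common divisor of the integers $i$ such that $T^{p^i}$ occurs in $L_1$ or in $L_2$. The curve then has the automorphism groups
\begin{align*}
\Sigma&=\{(X,Y)\mapsto(X+\alpha,Y+\beta)\mid L_1(\alpha)=L_2(\beta)=0\},\\
\Gamma&=\{(X,Y)\mapsto(\lambda X,\lambda^{-1}Y)\mid \lambda\in\mathbb F_{\bq}^*\}.
\end{align*}
The first is elementary abelian of order $q^2$, and the second is cyclic of order $\bq-1$.

\begin{theorem}\label{thaut}
Let $\cX=\cX_{(L_1,L_2)}\in\cS_{q|\bq}$.
\begin{itemize}
\item[(I)] If $L_2(T)=aL_1(bT)$ for some $a,b\in\K^*$, then $\aut(\cX)=\Sigma\rtimes\Delta$, where $\Delta$ is the dihedral group of order $2(\bq-1)$ generated by $\Gamma$ and $\xi:(X,Y)\mapsto(bY,b^{-1}X)$. In this case $\cX$ is isomorphic to some $\cX_{(L,L)}\in\cS_{q|\bq}$.
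\item[(II)] Otherwise, $\aut(\cX)=\Sigma\rtimes\Gamma$.
\end{itemize}
\end{theorem}

This is \cite[Theorems 1.1 and 1.2]{MZ}, with one adjustment. There the two cases are stated as $L_1=L_2$ and $L_1\neq L_2$, which has to be understood up to scaling: the pair $T^q-T$, $T^q+T$ falls under (I).

The main theorem, \cite[Theorem 1.3]{MZ}, is the following.

\begin{theorem}\label{thmain}
Let $\cX$ be a curve of genus $(q-1)^2$ over $\K$, and suppose that $\aut(\cX)$ has an elementary abelian subgroup $G$ of order $q^2$. If $q=3$, suppose also that $G$ fixes no place. Let $\bq$ be the largest power of $p$ for which $\aut(\cX)$ has a cyclic subgroup of order $\bq-1$. Then $\cX$ is birationally equivalent over $\K$ to a curve $\cX_{(L_1,L_2)}\in\cS_{q|\bq}$.
\end{theorem}

The value $q=3$ is excluded in the abstract of \cite{MZ}, although not in the wording of \cite[Theorem 1.3]{MZ}. The proviso for this value is necessary for the conclusion, and it is not automatic; see Remark \ref{three}. The companion result \cite[Theorem 1.4]{MZ} follows in a few more lines.

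\begin{theorem}\label{thklein}
Let $\cX$ be a curve of genus at most $(q-1)^2$ over $\K$. Suppose that $\aut(\cX)$ has a subgroup $G\rtimes V$, with $G$ elementary abelian of order $q^2$ and $V$ a Klein four-group. Then $\cX$ is birationally equivalent over $\K$ to a curve $\cX_{(L,L)}\in\cS_{q|\bq}$, with $\bq$ as in Theorem \ref{thmain}.
\end{theorem}

A proof of Theorem \ref{thmain} has to produce the equation and to identify $\bq$. In \cite{MZ}, the first task begins with a study of the $p$-rank, through the Deuring-Shafarevich formula and Nakajima's theorems. It continues with a classification of the curves of genus $q-1$ having an elementary abelian group of order $q$, and $\cX$ is then rebuilt as an unramified cover of such a curve. For $q=p$, a direct treatment was recently given by Arakelian and Kian \cite{AKi}. The second task rests on Theorem \ref{thaut}, which is proved in \cite{MZ} with the Feit-Thompson theorem and classification results on finite simple groups. Fukasawa \cite{F}, building on Korchm\'aros and Montanucci \cite{KM}, replaced this group theory by the computation of two Riemann-Roch spaces, an analysis of Weierstrass points, and an embedding in $\mathbb P^3$. The simplest earlier proof of Theorem \ref{thmain} known to us is therefore \cite[Section 4]{MZ} combined with \cite[Section 2]{F}.

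We shorten both parts, and use none of these tools. Section \ref{sec2} contains two classical lemmas on the different, with proofs. In Section \ref{sec3}, linear algebra shows that every automorphism of $\cX_{(L_1,L_2)}$ permutes the two coordinate subfields, which gives Theorem \ref{thaut}. In Section \ref{sec4}, a single numerical identity shows that $G$ is the direct product of two stabilizers. The two corresponding quotients of $\cX$ supply the coordinates in \eqref{curve}, and Theorems \ref{thmain} and \ref{thklein} follow.

Several ingredients come from earlier work. The conclusion of Proposition \ref{orbits}, and the last step of its proof, are in \cite[Proposition 4.1]{MZ}. Reading off an equation from two rational quotients is also the method of \cite[Section 4]{AKi}. The differentials in Lemma \ref{basic} go back to Boseck and Garcia; see \cite[Lemma 1]{F}. Traces of differentials are a standard tool for maps of low degree; see for instance \cite{BCD}. Finally, \eqref{curve} is a smooth curve of bidegree $(q,q)$ on $\mathbb P^1\times\mathbb P^1$, and over $\mathbb C$ the automorphisms of such curves are known to extend to the surface; see \cite{T} and \cite[Section 2]{HS}. None of these results is assumed below.

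\section{Background and Preliminary Lemmas}\label{sec2}

Curves are projective, nonsingular and irreducible over $\K$. Let $\cX$ be a curve of genus $\g$ with function field $F$, let $G$ be a finite subgroup of $\aut(\cX)$, and let $\bar\g$ be the genus of $\cX/G$. For a place $P$ of $F$, we denote by $G_P=G_P^{(0)}\supseteq G_P^{(1)}\supseteq\cdots$ the stabilizer and the ramification groups of $P$, and by $d_P(G)$ the different exponent of $P$ in $F|F^G$.

We use the following textbook facts; see \cite[Sections 3.4 and 3.8]{Sti}. The formulas of Hurwitz and Hilbert are
\begin{equation}\label{hurwitz}
2\g-2=|G|(2\bar\g-2)+\sum_P d_P(G),\qquad d_P(G)=\sum_{i\geq0}\bigl(|G_P^{(i)}|-1\bigr).
\end{equation}
The group $G_P^{(1)}$ is a $p$-group, and $G_P/G_P^{(1)}$ is cyclic of order prime to $p$. If $H$ is normal in $G$ and $Q$ is the place of $\cX/H$ under $P$, then $H_P^{(i)}=H\cap G_P^{(i)}$, and the transitivity of the different reads
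\begin{equation}\label{tower}
d_P(G)=d_P(H)+|H_P|\,d_Q(G/H).
\end{equation}
We also recall that $\prod_{\alpha\in A}(T-\alpha)$ is $p$-linearized for every finite additive subgroup $A$ of $\K$; see \cite[Section 1.2]{Goss}.

The first lemma is the elementary abelian case of the Hasse-Arf theorem \cite[Chapter IV, \S3]{Se}, in a form suited to \eqref{hurwitz}.

\begin{lemma}\label{local}
Let $I\leq\aut(\cX)$ be an elementary abelian $p$-group of order $e>1$ fixing a place $P$. Then $d_P(I)/e-2(1-1/e)$ is a sum, possibly empty and possibly with repetitions, of terms $1-1/c$, where each $c>1$ divides $e$.
\end{lemma}

\begin{proof}
Put $I_i=I_P^{(i)}$ and $s_m=|I_0|+\cdots+|I_m|$. Suppose that $I_m\neq I_{m+1}$. In the $\mathbb F_p$-vector space $I$, choose a hyperplane $H$ containing $I_{m+1}$ but not $I_m$. Then $H\cap I_i$ has index $p$ in $I_i$ for $i\leq m$, and equals $I_i$ for $i>m$. By \eqref{hurwitz} and \eqref{tower},
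\[
\frac{p-1}{p}\,s_m=d_P(I)-d_P(H)=\frac ep\,d_Q(I/H).
\]
Since $I/H$ has order $p$, Hilbert's formula shows that $p-1$ divides $d_Q(I/H)$. Hence $e$ divides $s_m$.

For $c>1$, let $n_c$ be the number of indices $i\geq0$ with $|I_i|=c$. Taking differences of consecutive sums $s_m$ as above, we see that $e$ divides $cn_c$. So the coefficients in
\[
\frac{d_P(I)}{e}=\sum_{c>1}\frac{cn_c}{e}\Bigl(1-\frac1c\Bigr)
\]
are non-negative integers. The coefficient for $c=e$ is $n_e\geq2$, as $I_0=I_1=I$.
\end{proof}

\begin{lemma}\label{trace}
Let $F|\K(z)$ be finite and separable, with trace map $\Tr$. If $f\,dz$ is a holomorphic differential of $F$, then $\Tr(f)=0$.
\end{lemma}

\begin{proof}
Let $Q$ be a place of $\K(z)$, with local parameter $t=z-a$ or $t=1/z$. At each place $P$ over $Q$, the order of $dt$ is the different exponent $d(P|Q)$; see \cite[Section 4.3]{Sti}. Thus $h=f\,dz/dt$ satisfies $v_P(h)\geq-d(P|Q)$ for all these $P$. By the definition of the different, $\Tr(h)=\Tr(f)\,dz/dt$ has no pole at $Q$. Therefore $\Tr(f)\,dz$ is a holomorphic differential of a rational function field, so it is zero.
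\end{proof}

\section{The automorphisms of $\cX_{(L_1,L_2)}$}\label{sec3}

In this section $F=\K(x,y)$, where $x$ is transcendental over $\K$ and $L_1(x)L_2(y)=1$. The poles of $y$ are the zeros of $L_1(x)$, and the poles of $x$ are the zeros of $L_2(y)$.

\begin{lemma}\label{basic}
The function field $F$ has the following properties.
\begin{itemize}
\item[i)] The extension $F|\K(x)$ is Galois of degree $q$, and its ramified places are exactly the poles of $y$. The same holds with $x$ and $y$ interchanged.
\item[ii)] Let $\omega=dx/L_1(x)$. Then $x^iy^j\omega$ is holomorphic for $0\leq i,j\leq q-2$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Since $L_1$ has simple roots, a pole $P$ of $y$ has ramification index $v_P(L_1(x))=-q\,v_P(y)\geq q$ over $\K(x)$. Hence $P$ is ramified and $[F:\K(x)]=q$; in particular, \eqref{curve} is irreducible. The $q$ maps $y\mapsto y+\beta$ with $L_2(\beta)=0$ form the Galois group. For $\beta\neq0$, such a map fixes no place at which $y$ is finite.

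ii) Differentiating the equation gives $L_1'(0)\,dx/L_1(x)=-L_2'(0)\,dy/L_2(y)$, with $L_1'(0)L_2'(0)\neq0$. So the claim is symmetric in $x$ and $y$. As $\omega=L_2(y)\,dx$, the differential $x^iy^j\omega$ is regular wherever $x$ and $y$ are finite. At a pole of $x$, the function $y$ is finite, and
\[
x^iy^j\omega=-y^j\,\frac{x^{i+2}}{L_1(x)}\,d(1/x)
\]
is regular because $i+2\leq q$. The poles of $y$ are covered by symmetry.
\end{proof}

\begin{proposition}\label{rulings}
If $R=\K(z)$ is a subfield of $F$ such that $F|R$ is separable of degree $q$, then $R=\K(x)$ or $R=\K(y)$.
\end{proposition}

\begin{proof}
Suppose not. Comparing degrees, we have $x,y\notin R$. Let $W$ be the $R$-span of the monomials $x^iy^j$ with $0\leq i,j\leq q-2$. We claim that $W=F$. Put $m=[R(x):R]>1$.
\begin{itemize}
\item If $m<q$, then $W$ contains the monomials $x^iy^j$ with $0\leq i<m$ and $0\leq j<q/m$, which form a basis of $F$ over $R$.
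\item If $m=q$, then $1,x,\ldots,x^{q-2}$ span a hyperplane $U$ of $F$, and $U+yU\subseteq W$ because $q\geq3$. If $yU\subseteq U$, then $U$ is a vector space over the field $R[y]$, so $[R(y):R]>1$ divides both $q-1$ and $q$. This is impossible, whence $U+yU=F$.
\end{itemize}
Now write $\omega=w\,dz$ with $w\in F^*$. By Lemmas \ref{basic} ii) and \ref{trace}, the $R$-linear map $\Tr:F\to R$ vanishes on $Ww=F$. This contradicts the separability of $F|R$.
\end{proof}

\subsection{Proof of Theorem \ref{thaut}}
By Proposition \ref{rulings}, $\aut(\cX)$ permutes the fields $\K(x)$ and $\K(y)$. So the subgroup $N$ preserving each of them has index at most $2$.

Let $\sigma\in N$. By Lemma \ref{basic} i), $\sigma$ preserves the set of poles of $x$ and the set of zeros of $L_1(x)$. As $\sigma(x)$ generates $\K(x)$, the first fact gives $\sigma(x)=\lambda x+\alpha$ with $\lambda\in\K^*$ and $\alpha\in\K$. By the second, the separable polynomials $L_1(\lambda T+\alpha)$ and $L_1(T)$ have the same roots, so they are proportional. Comparing constant and linear terms, we get
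\[
L_1(\alpha)=0,\qquad L_1(\lambda T)=\lambda L_1(T).
\]
In the same way, $\sigma(y)=\mu y+\beta$ with $L_2(\beta)=0$ and $L_2(\mu T)=\mu L_2(T)$. Equation \eqref{curve} forces $\lambda\mu=1$. Hence $\lambda^{p^i}=\lambda$ whenever $T^{p^i}$ occurs in $L_1$ or $L_2$, which means that $\lambda\in\mathbb F_{\bq}$. Thus $N=\Sigma\rtimes\Gamma$.

If an automorphism $\sigma$ interchanges the two fields, the same argument gives $\sigma(x)=by+\alpha$ and $L_2(T)=aL_1(bT+\alpha)$ with $a,b\in\K^*$. Setting $T=0$ yields $L_1(\alpha)=0$, so $L_2(T)=aL_1(bT)$. This proves (II).

Conversely, let $L_2(T)=aL_1(bT)$. Then $\xi$ is an involution in $\aut(\cX)\setminus N$ which normalizes $\Sigma$ and inverts $\Gamma$. Also, \eqref{curve} reads $L(X)L(bY)=1$ with $L=\sqrt a\,L_1$. This proves (I). \qed

\section{Curves with an elementary abelian automorphism group of order $q^2$}\label{sec4}

In this section $\cX$ has genus $\g\leq(q-1)^2$ and function field $F$, and $G\leq\aut(\cX)$ is elementary abelian of order $q^2$. Let $\Omega_1,\ldots,\Omega_k$ be the orbits of $G$ of length less than $q^2$. Since $G$ is abelian, all places of $\Omega_j$ have the same stabilizer $M_j$. Put $e_j=|M_j|$, numbered so that $e_1\geq e_2\geq\cdots$, with the convention that $M_j=\{1\}$ and $e_j=1$ for $j>k$.

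Dividing the Hurwitz formula by $q^2$ and applying Lemma \ref{local}, we obtain
\begin{equation}\label{key}
2\bar\g+2\sum_{j=1}^k\Bigl(1-\frac1{e_j}\Bigr)+\delta=2+\frac{2\g-2}{q^2}\leq4-\frac4q,
\end{equation}
with equality if and only if $\g=(q-1)^2$. Here $\delta$ is a possibly empty sum of terms $1-1/c$, where each $c>1$ divides $e_1$. Every such term is at least $2/3$.

In particular $2\bar\g+4k/3<4$, which leaves two cases:
\begin{itemize}
\item[(A)] $\bar\g=1$ and $k\leq1$;
\item[(B)] $\bar\g=0$ and $k\leq2$.
\end{itemize}
In case (B), the group $M_1M_2$ contains every stabilizer, so $\cX/(M_1M_2)\to\cX/G$ is an unramified cover of a rational curve. By the Hurwitz formula it has degree $1$. Hence, in case (B),
\begin{equation}\label{generate}
G=M_1M_2,\qquad e_1e_2\geq q^2.
\end{equation}

\begin{proposition}\label{orbits}
Under the hypotheses of Theorem \ref{thmain}, we have $k=2$, $e_1=e_2=q$ and $G=M_1\times M_2$. The curves $\cX/M_1$ and $\cX/M_2$ are rational.
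\end{proposition}

\begin{proof}
Equality holds in \eqref{key}. In case (A), this says that the non-negative integer $e_1\delta$ equals $2-4e_1/q$. Then $q=2e_1$ or $q=4e_1$, whereas $q$ is odd. So we are in case (B), and
\begin{equation}\label{delta}
\delta=\frac2{e_1}+\frac2{e_2}-\frac4q.
\end{equation}

Suppose that $e_2=1$. By \eqref{generate}, $e_1=q^2$, so $G$ fixes a place and $\delta=2-(4q-2)/q^2$. As $\delta<2$, the sum $\delta$ has at most two terms. Thus $\delta=2-1/c-1/c'$, where $c,c'$ divide $q^2$ and the value $1$ stands for a missing term. Therefore
\[
4q-2=u+v,
\]
where $u\geq v\geq1$ are powers of $p$. Since $q<u<4q$, we must have $u=3q$ and $v=q-2$. But $q-2$ is prime to $p$, so $v=1$ and $q=3$. This is the situation excluded by hypothesis.

Hence $e_2\geq3$. Since $e_1\geq q$ by \eqref{generate}, Equation \eqref{delta} gives $\delta<2/3$, and so $\delta=0$. Now $1/e_1+1/e_2=2/q$. Each $e_j$ with $j\leq 2$ is then a power of $p$ larger than $q/2$, hence at least $q$, and it follows that $e_1=e_2=q$. By \eqref{generate}, $G=M_1\times M_2$.

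Finally, $M_j$ fixes the $q$ places of $\Omega_j$, each with different exponent at least $2(q-1)$. If $\g_j$ is the genus of $\cX/M_j$, then \eqref{hurwitz} gives
\[
2q(q-2)\geq q(2\g_j-2)+2q(q-1),
\]
that is, $\g_j=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}
We apply Proposition \ref{orbits}. Let $\bar P_j$ be the place of $\cX/G$ under $\Omega_j$. Since $G=M_1\times M_2$, the group $M_1$ is transitive on $\Omega_2$. So $\Omega_2$ lies over a single place of the rational curve $\cX/M_1$. Choose a generator $x$ of $F^{M_1}$ with its pole at this place and its zero at a place under $\Omega_1$.

The group $M_2$ acts faithfully on $\K(x)$ and fixes the pole of $x$. Its elements therefore act as $x\mapsto\lambda x+\alpha$ with $\lambda^p=1$, that is, as translations. These $\alpha$ form an additive group $A$ of order $q$, and
\[
L_1(T)=\prod_{\alpha\in A}(T-\alpha)
\]
is a separable $p$-linearized polynomial of degree $q$. The function $L_1(x)$ is $G$-invariant and $[F:\K(L_1(x))]=q^2$, so it generates $F^G$. By the choice of $x$, its divisor on $\cX/G$ is $\bar P_1-\bar P_2$.

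Interchanging the indices, we get $F^{M_2}=\K(y)$ and a separable $p$-linearized polynomial $L_2$ of degree $q$ such that $L_2(y)\in F^G$ has divisor $\bar P_2-\bar P_1$. The product $L_1(x)L_2(y)$ is thus a nonzero constant, and we scale $L_2$ to make it $1$. Moreover $\K(x,y)=F^{M_1\cap M_2}=F$. Hence $\cX$ is birationally equivalent to $\cX_{(L_1,L_2)}$.

Let $r$ be the power of $p$ with $\cX_{(L_1,L_2)}\in\cS_{q|r}$. By Theorem \ref{thaut}, $\aut(\cX)$ has a cyclic subgroup of order $r-1$, and $|\aut(\cX)|$ divides $2q^2(r-1)$. The first fact gives $r\leq\bq$. The second shows that $\bq-1$ divides $2(r-1)$, so $\bq<2r$. Both numbers are powers of $p$, whence $r=\bq$. \qed

\begin{remark}\label{three}
On a generalized Artin-Mumford curve, $\Sigma$ is the only automorphism group of order $q^2$, by Theorem \ref{thaut}. It fixes no place, because at every place one of $x,y$ is finite. So the conclusion of Theorem \ref{thmain} fails whenever $G$ fixes a place. For $q=3$ this does happen: the curve $Y^2=X^9-X$ has genus $4$, and its unique place at infinity is fixed by the nine maps $(X,Y)\mapsto(X+\alpha,Y)$ with $\alpha\in\mathbb F_9$. Compare \cite[Theorem 1.2 (b.2)]{AKi} for $p=3$.
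\end{remark}

\subsection{Proof of Theorem \ref{thklein}}
If $k=0$, then we are in case (A) by \eqref{generate}, and $\g=1$. The group $G$ acts freely on an elliptic curve, hence by translations. This is impossible, since an elliptic curve in characteristic $p$ has at most $p$ points of order dividing $p$. So $k\geq1$.

The group $V$ acts faithfully on $\cX/G$ and permutes the $k$ places under the orbits $\Omega_j$. Being non-cyclic of order prime to $p$, it fixes no place. Hence $k=2$, we are in case (B), and some element of $V$ interchanges $\Omega_1$ and $\Omega_2$. By \eqref{generate}, $e_1=e_2\geq q$. The left-hand side of \eqref{key} is then at least $4-4/q$, so $\g=(q-1)^2$ and $e_1=e_2=q$.

In particular $G$ fixes no place, and Theorem \ref{thmain} applies. The Sylow $2$-subgroups of $\Sigma\rtimes\Gamma$ are cyclic, so $V\not\leq\Sigma\rtimes\Gamma$. Therefore case (I) of Theorem \ref{thaut} occurs. \qed

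\end{document}
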